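\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ci}{\perp\!\!\!\perp}
\newcommand{\pa}{\mathrm{pa}}

\title{Logarithmic Voronoi cells, ML degree one,\\ and Bayesian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Maximum likelihood degree one forces the logarithmic Voronoi cells of a smooth model to be polytopes. We determine which models for contingency tables have this degree. A conditional independence model, on any number of variables with any numbers of states, has ML degree one if and only if it is a Bayesian network. This extends the theorem of Geiger, Meek and Sturmfels from undirected graphs to arbitrary collections of statements. When at most one variable is binary, the same conclusion holds, up to Zariski closure, for every model that contains the independence model and is invariant under relabeling states. In particular it holds for models with hidden variables. Finally, we show that the cells of a marginal independence model equal its log-normal polytopes exactly when its simplicial complex is decomposable.
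\end{abstract}

\section{Introduction}

A discrete statistical model $\M$ is a subset of an open probability simplex $\Delta$. Given data $u\in\Delta$, a maximum likelihood estimate (MLE) is a point of $\M$ that maximizes $\ell_u(p)=\sum_x u_x\log p_x$. Alexandr and Heaton \cite{AH} studied the \textit{logarithmic Voronoi cell}
\[
\log\mathrm{Vor}_\M(p)=\{u\in\Delta : \ell_u(p)\ge \ell_u(q)\text{ for all }q\in\M\}.
\]
At a smooth point $p$, this convex set lies in the \textit{log-normal polytope}, which consists of the data for which $p$ is a critical point. Its boundary can be transcendental \cite{Al}. However, the cell is the whole polytope when $\M$ is linear, toric, or smooth of ML degree one \cite{AH}.

ML degree one means that the likelihood equations have a rational solution. The problem of characterizing such models was posed in \cite{HKS}. Huh \cite{Huh} showed that their estimators are Horn uniformizations, and Duarte, Marigliano and Sturmfels \cite{DMS} gave the version over the positive reals. These theorems describe the shape of the estimator, but they do not say which members of a given family of models have one. For undirected graphical models, Geiger, Meek and Sturmfels \cite[Theorem 4.4]{GMS} showed that the answer is the decomposable ones. Coons and Sullivant \cite{CS} treated two-way quasi-independence models. Both families are toric. General conditional independence models are not toric, can be singular or reducible, and come with no parametrization. Among them, Bayesian networks have long been known to have rational estimators \cite{Lau}. We prove that there are no others.

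To illustrate, take three random variables and impose independence on more and more pairs. With the single constraint $X_1\ci X_2$ we get the Bayesian network $1\to3\leftarrow2$, whose MLE is
\[
\hat p_{abc}=u_{a++}\cdot u_{+b+}\cdot\frac{u_{abc}}{u_{ab+}}.
\]
If we add $X_2\ci X_3$, the MLE is no longer rational (Example \ref{ex:path}), but the cells still fill their log-normal polytopes. If we also add $X_1\ci X_3$, some cells become strictly smaller than their polytopes. The last two assertions are cases of Theorem \ref{thm:marginal}.

Section \ref{sec:prelim} fixes notation and proves two lemmas. In Section \ref{sec:events} we show that if a model of ML degree one contains the independence model, then its MLE is a product of powers of empirical probabilities of events. The idea is that the derivative of the MLE is a projection at each product distribution, and this restricts its poles. We also show that a product of powers of marginals sums to one only when it comes from a directed acyclic graph. Section \ref{sec:BN} contains the main results. Theorem \ref{thm:CI} classifies the conditional independence models of ML degree one. Theorem \ref{thm:sym} replaces conditional independence by invariance under relabeling, provided that at most one variable is binary. Example \ref{ex:parity} shows that this proviso is needed. In Section \ref{sec:marginal} we show that polytopal cells occur well beyond Bayesian networks.

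\section{Preliminaries}\label{sec:prelim}

Let $X_1,\dots,X_n$ be random variables with $d_1,\dots,d_n\ge2$ states. We put $\X=[d_1]\times\dots\times[d_n]$ and let $\Delta\subset\RR^\X$ be the open simplex. An \textit{event} is a nonempty subset $E\subseteq\X$. We identify it with its indicator vector and write $u(E)=\sum_{x\in E}u_x$. For $A\subseteq[n]$, the marginal $u(x_A)$ is the probability of the \textit{cylinder} $\{x':x'_A=x_A\}$. The \textit{independence model} is the set of product distributions in $\Delta$.

For disjoint $A,B,C\subseteq[n]$ with $A,B$ nonempty, the statement $A\ci B\mid C$ stands for the equations
\begin{equation}\label{eq:CI}
p(x_{A\cup B\cup C})\,p(x_C)=p(x_{A\cup C})\,p(x_{B\cup C}),\qquad x\in\X.
\end{equation}
A \textit{conditional independence model} is the set of all $p\in\Delta$ that satisfy some collection of such statements. For a directed acyclic graph (DAG) $G$ on $[n]$, the \textit{Bayesian network} $\M_G$ is the image of $\Delta$ under
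\begin{equation}\label{eq:BN}
u\longmapsto\Big(\prod_{i=1}^n u(x_i\mid x_{\pa(i)})\Big)_{x\in\X}.
\end{equation}
It is a conditional independence model, and (\ref{eq:BN}) is its MLE \cite{Lau}.

Throughout, $V\subset\CC^\X$ is the Zariski closure of the model $\M\subseteq\Delta$, and $T_pV$ is its Zariski tangent space at $p$. The \textit{ML degree} of $\M$ is the number of critical points of $\ell_u$, for generic $u\in\CC^\X$, among the smooth points of $V$ with nonzero coordinates.

\begin{theorem}[{Huh \cite[Theorem 2]{Huh}}]\label{thm:huh}
An irreducible closed subvariety of $(\CC^*)^\X$ has ML degree one if and only if it is the closure of the image of a map
\[
\Phi(u)_x=\lambda_x\prod_{j=1}^r(h_j\cdot u)^{h_j(x)},
\]
where $\lambda_x\in\CC^*$ and $h_1,\dots,h_r\in\mathbb{Z}^\X$ sum to zero. In that case $\Phi(u)$ is the critical point of $\ell_u$ for generic $u$.
\end{theorem}

Replacing two proportional vectors $h_j$ by their sum changes only the constants $\lambda_x$. We therefore assume that the $h_j$ are nonzero and pairwise non-proportional. The theorem applies to (\ref{eq:BN}), so Bayesian networks have ML degree one. A model whose MLE is rational on $\Delta$ also has ML degree one, by \cite[Theorem 1]{DMS} and Theorem \ref{thm:huh}. We write
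\[
K(u)=\sum_{j=1}^r\frac{h_jh_j^\top}{h_j\cdot u},\qquad D_u=\mathrm{diag}(u).
\]

\begin{lemma}\label{lem:retract}
Suppose that $\M$ has ML degree one and contains the independence model. Then $V$ is irreducible, so Theorem \ref{thm:huh} applies. If $p\in V\cap\Delta$ and no $h_j\cdot p$ vanishes, then $\Phi(p)=p$ and $D_pK(p)$ is a projection onto $T_pV$. In particular,
\begin{equation}\label{eq:KDK}
K(p)\,D_p\,K(p)=K(p).
\end{equation}
\end{lemma}

\begin{proof}
The points of $\M$ that are smooth on $V$ are Zariski dense in $V$. Let $p$ be one of them. Since $V$ lies in the hyperplane $\sum_x p_x=1$, the function $\ell_p$ on $V$ is critical at $p$, with Hessian $-\sum_x v_x^2/p_x$. This form is nondegenerate on $T_pV$, because $T_pV$ is defined over $\RR$. By the implicit function theorem, $\ell_u$ has a critical point near $p$ for every complex $u$ near $p$. Thus every component of $V$ contributes to the ML degree, and $V$ is irreducible. Letting generic $u$ tend to $p$ shows that $\Phi(p)=p$ if no $h_j\cdot p$ vanishes.

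Product distributions span $\CC^\X$, so no $h_j\cdot u$ vanishes identically on $V$. Hence $\Phi$ is the identity on the open subset of $V$ where all $h_j\cdot u\neq0$. At a point $p$ of this subset the Jacobian of $\Phi$ is $D_pK(p)$. It maps into $T_pV$ because $\Phi$ maps into $V$, and it is the identity on $T_pV$.
\end{proof}

We will evaluate $K$ on tensors $t_1\otimes\dots\otimes t_n$, where $t_i$ is a block of $d_i$ unknowns. For $I\subseteq[n]$ and a real tensor $f$ on $\prod_{i\in I}[d_i]$, put
\[
f[t]=\sum_{x_I}f(x_I)\prod_{i\in I}t_i(x_i).
\]
A factor of $h[t]$ is homogeneous of degree $0$ or $1$ in each block. Factoring $h[t]$ over $\RR$ is therefore the same as writing $h$ as a tensor product over a partition of $[n]$. Abbreviate $K(t_1\otimes\dots\otimes t_n)$ to $K[t]$, and likewise for $D[t]$. By homogeneity and density, (\ref{eq:KDK}) gives the identity of rational functions
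\begin{equation}\label{eq:KDKt}
K[t]\,D[t]\,K[t]=K[t].
\end{equation}

\begin{lemma}\label{lem:indep}
Let $h_1,\dots,h_r\in\RR^\X$ be nonzero and pairwise non-proportional. Then the matrix-valued rational functions $h_jh_j^\top/h_j[t]$ are linearly independent over $\RR$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ we have $r\le1$, and the claim is clear. Suppose that $\sum_j\kappa_jh_jh_j^\top/h_j[t]=0$ with $\kappa_1\ne0$. Let $f[t]$ be an irreducible factor of $h_1[t]$, involving the blocks in $I\neq\emptyset$. Whenever $f[t]$ divides $h_j[t]$, write $h_j=f\otimes g_j$. The $g_j$ are pairwise non-proportional tensors on the blocks outside $I$. Multiplying the relation by $f[t]$ and reducing modulo $f[t]$ gives
\[
ff^\top\otimes\sum_{j\,:\,f[t]\text{ divides }h_j[t]}\kappa_j\frac{g_jg_j^\top}{g_j[t]}\equiv0.
\]
The sum does not involve the unknowns of $f[t]$, so it is zero. This contradicts the induction hypothesis.
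\end{proof}

\section{Rational estimators and events}\label{sec:events}

The vectors $h_j$ in Theorem \ref{thm:huh} can have many different entries. For binomial models, for instance, they record numbers of successes. Our first theorem rules this out as soon as the model contains the independence model. It assumes no symmetry.

\begin{theorem}\label{thm:events}
Suppose that $\M$ has ML degree one and contains the independence model. Then there are distinct events $E$ and nonzero integers $c_E$ such that
\begin{equation}\label{eq:events}
\Phi(u)_x=\prod_{E\ni x}u(E)^{c_E},\qquad K(u)=\sum_E c_E\frac{EE^\top}{u(E)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $f[t]$ be an irreducible factor of some $h_j[t]$, involving the blocks in $I$. With the notation of the previous proof,
\[
f[t]\,K[t]\equiv ff^\top\otimes R \pmod{f[t]},\qquad R=\sum_{j\,:\,h_j=f\otimes g_j}\frac{g_jg_j^\top}{g_j[t]}.
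\]
By Lemma \ref{lem:indep}, $R\neq0$. Split $D[t]=D_I\otimes D'$ according to the blocks inside and outside $I$. Multiplying (\ref{eq:KDKt}) by $f[t]^2$ and reducing modulo $f[t]$ gives
\[
(f^\top D_If)\cdot ff^\top\otimes RD'R\equiv0.
\]
At generic positive values of the unknowns, $R$ is a nonzero real symmetric matrix and $D'$ is positive definite. So $RD'R\ne0$, and this matrix does not involve the blocks in $I$. Therefore $f[t]$ divides
\[
f^\top D_If=\sum_{x_I}f(x_I)^2\prod_{i\in I}t_i(x_i).
\]
The two polynomials have the same degree, so the entrywise square of $f$ is proportional to $f$. In other words, $f$ is a multiple of a $0/1$ tensor.

Each $h_j$ is a tensor product of such factors, so $h_j=c_EE$ for an event $E$ and a nonzero integer $c_E$. This proves (\ref{eq:events}), up to a constant factor in each $\Phi(u)_x$. Since $\Phi$ fixes generic product distributions,
\[
\Phi(t_1\otimes\dots\otimes t_n)_x=\prod_it_i(x_i)\big/\X[t].
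\]
All nonzero coefficients of the polynomials $E[t]$ and $\X[t]$ equal $1$. Comparing leading coefficients in any monomial order shows that the constants are $1$.
\end{proof}

We call the events in (\ref{eq:events}) the \textit{Horn events} of $\M$. They and their exponents are determined by $\Phi$, by unique factorization. Next we treat the case in which they assemble into marginals.

\begin{prop}\label{prop:DAG}
Let $c_A$, for $\emptyset\ne A\subseteq[n]$, be integers such that $\sum_{A\ni i}c_A=1$ for every $i$ and
\begin{equation}\label{eq:norm}
\sum_{x\in\X}\ \prod_A u(x_A)^{c_A}=1\qquad\text{for all }u\in\Delta.
\end{equation}
Then some $i\in[n]$ lies in no set $A$ with $c_A<0$. Moreover, there is a DAG on $[n]$ such that $\prod_Au(x_A)^{c_A}=\prod_iu(x_i\mid x_{\pa(i)})$ for all $u\in\Delta$ and $x\in\X$.
\end{prop}

\begin{proof}
Fix a product distribution $p$ under which each $X_i$ equals $1$ with probability $1/3$. Let $\chi_i$ be $2$ when $x_i=1$ and $-1$ otherwise. Then $\E_p\chi_i=0$, and $\E_p\chi_i^m>0$ for all $m\ge2$. Put $\chi_S=\prod_{i\in S}\chi_i$. For small real numbers $y_S$, indexed by the nonempty subsets of $[n]$, consider
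\[
u=p\cdot\Big(1+\sum_Sy_S\chi_S\Big)\in\Delta.
\]
Its marginals are $u(x_A)=p(x_A)\big(1+\sum_{S\subseteq A}y_S\chi_S\big)$. Define
\[
L_A=1+\sum_{\emptyset\ne S\subseteq A}y_S,\qquad \Psi(y)=\prod_AL_A^{c_A}=\sum_k\psi_ky^k.
\]
Since $\prod_Ap(x_A)^{c_A}=p_x$, the identity (\ref{eq:norm}) says that
\[
1=\E_p\,\Psi\big((y_S\chi_S)_S\big)=\sum_k\psi_k\,y^k\prod_{i=1}^n\E_p\chi_i^{m_i(k)},\qquad m_i(k)=\sum_{S\ni i}k_S.
\]
Hence $\psi_k=0$ whenever $k_{\{i\}}\ge2$ for all $i$. Equivalently, the operator $\prod_i(\partial/\partial y_{\{i\}})^2$ annihilates $\Psi$.

The $L_A$ are affine coordinates on the space of the $y_S$, since the change of variables is unitriangular. Writing $\partial_A=\partial/\partial L_A$, we obtain
\begin{equation}\label{eq:op}
\prod_{i=1}^n\Big(\sum_{A\ni i}\partial_A\Big)^2\ \prod_AL_A^{c_A}=0.
\end{equation}
Expand the operator as a combination of distinct monomials $\partial^\alpha$, with positive coefficients. Each $\partial^\alpha$ sends the Laurent monomial $L^c$ to a multiple of $L^{c-\alpha}$, so there is no cancellation, and every $\partial^\alpha$ that occurs annihilates $L^c$. Suppose that each $i$ lies in a set $B(i)$ with $c_{B(i)}<0$. Then $\prod_i\partial_{B(i)}^2$ occurs. It differentiates only negative powers, so it does not annihilate $L^c$. This contradiction proves the first assertion.

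Choose $i$ as in that assertion. Since $\sum_{A\ni i}c_A=1$, exactly one set $F\ni i$ has $c_F\neq0$, and $c_F=1$. Thus
\[
\prod_Au(x_A)^{c_A}=u(x_i\mid x_{F\setminus i})\prod_{\emptyset\neq A\subseteq[n]\setminus i}u(x_A)^{c'_A},
\]
where $c'_A=c_A+1$ if $A=F\setminus i$ and $c'_A=c_A$ otherwise. Summing over $x_i$ shows that $c'$ satisfies the hypotheses on $[n]\setminus i$. By induction it comes from a DAG on $[n]\setminus i$, to which we add $i$ as a sink with parents $F\setminus i$.
\end{proof}

\begin{cor}\label{cor:cyl}
In Theorem \ref{thm:events}, suppose that $\Phi(u)_x=\prod_{A\subseteq[n]}u(x_A)^{c_A}$ for some integers $c_A$. Then the $c_A$ with $A\neq\emptyset$ satisfy the hypotheses of Proposition \ref{prop:DAG}, and there is a DAG $G$ such that $V$ is the Zariski closure of $\M_G$ and $V\cap\Delta=\M_G$.
\end{cor}

\begin{proof}
Since $\Phi$ fixes product distributions, $\sum_{A\ni i}c_A=1$ for all $i$. Since $\Phi$ maps into $V$, its coordinates sum to $1$. By Proposition \ref{prop:DAG}, $\Phi$ agrees on $\Delta$ with the map (\ref{eq:BN}) for some $G$. So $\M_G=\Phi(\Delta)$ is dense in $V$. No $u(E)$ vanishes on $\Delta$, so Lemma \ref{lem:retract} gives $V\cap\Delta\subseteq\Phi(\Delta)$.
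\end{proof}

\section{ML degree one and Bayesian networks}\label{sec:BN}

Let $p$ be a product distribution. For $S\subseteq[n]$, let $U_S$ be the span of the products $\prod_{i\in S}v_i(x_i)$ with all $\E_pv_i=0$. These \textit{interaction spaces} give the classical orthogonal decomposition of $L^2(p)$. The conditional expectation $\E_p[\,\cdot\mid X_A]$ is the orthogonal projection onto $\bigoplus_{S\subseteq A}U_S$. Evans \cite{Ev} used this decomposition at the uniform distribution to describe tangent cones of graphical models. We need it at a generic product distribution.

\begin{theorem}\label{thm:CI}
A conditional independence model has ML degree one if and only if it is a Bayesian network.
\end{theorem}

\begin{proof}
Let $\M$ be a conditional independence model of ML degree one. It contains the independence model, and $\M=V\cap\Delta$. Say that $A\ci B\mid C$ \textit{kills} a set $S$ if $S\subseteq A\cup B\cup C$ and $S$ meets both $A$ and $B$. Let $\Sc$ consist of the nonempty subsets of $[n]$ that are killed by none of the statements defining $\M$. We claim that at every product distribution $p$, the real vectors in $T_pV$ form the space
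\begin{equation}\label{eq:tangent}
p\cdot\bigoplus_{S\in\Sc}U_S.
\end{equation}
Linearizing (\ref{eq:CI}) at $p$ in the direction $p\cdot v$ gives
\[
\E_p[v\mid X_{A\cup B\cup C}]+\E_p[v\mid X_C]-\E_p[v\mid X_{A\cup C}]-\E_p[v\mid X_{B\cup C}]=0.
\]
The operator on the left is the identity on $U_S$ if the statement kills $S$, and is zero on $U_S$ otherwise. Together with $\E_pv=0$, this gives one inclusion. For the other, take $S\in\Sc$ and $v\in U_S$, and put $q=p\cdot(1+\varepsilon v)$ for small $\varepsilon$. Consider a defining statement $A\ci B\mid C$. If $S\not\subseteq A\cup B\cup C$, then $q$ and $p$ have the same marginal on $A\cup B\cup C$. Otherwise $S$ misses $A$ or $B$, and that block is independent of all other variables under $q$. In both cases the statement holds, so $q\in\M$. This proves the claim.

Now let $p$ be a generic product distribution. The operator $K(p)D_p$ is self-adjoint on $L^2(p)$. By Lemma \ref{lem:retract} and (\ref{eq:tangent}), it is a projection onto $\bigoplus_{S\in\Sc}U_S$, so it is the orthogonal one. M\"obius inversion gives
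\begin{equation}\label{eq:mobius}
K(p)D_p=\sum_{A\subseteq[n]}c_A\,\E_p[\,\cdot\mid X_A],\qquad c_A=\sum_{S\in\Sc,\ S\supseteq A}(-1)^{|S\setminus A|}.
\end{equation}
The matrix of $\E_p[\,\cdot\mid X_A]$ is $\sum_E EE^\top D_p/p(E)$, where $E$ runs over the cylinders on $A$. By homogeneity and density,
\[
K[t]=\sum_Ac_A\sum_{E\text{ a cylinder on }A}\frac{EE^\top}{E[t]}.
\]
Compare this with (\ref{eq:events}). By Lemma \ref{lem:indep}, the Horn events are exactly the cylinders on the sets $A$ with $c_A\ne0$, and their exponents are the $c_A$. Corollary \ref{cor:cyl} now gives $\M=\M_G$. The converse was noted in Section \ref{sec:prelim}.
\end{proof}

The theorem covers all four types of chain graph models \cite{Dr}, ancestral graph models \cite{RS}, and conditional independence models that come from no graph at all. Each has a rational MLE only if it equals some $\M_G$. Its logarithmic Voronoi cell at $p$ is then the polytope cut out by the linear equations $u(x_{\pa(i)\cup i})=p(x_i\mid x_{\pa(i)})\,u(x_{\pa(i)})$. For undirected graphs we recover the criterion of \cite{GMS}.

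The integers $c_A$ in (\ref{eq:mobius}) are familiar. For a DAG they form Studen\'y's standard imset \cite{St}, up to sign and normalization. For mixed graphs the same transform appears in \cite{ACRS}.

\begin{example}\label{ex:path}
For the model $X_1\ci X_2$, $X_2\ci X_3$ we have $\Sc=\{1,2,3,13,123\}$, and so $c_{12}=c_{23}=-1$. Every index lies in a set with negative exponent. By the proof above and Proposition \ref{prop:DAG}, the ML degree exceeds one for all $d_1,d_2,d_3\ge2$.
\end{example}

Models with hidden variables are not defined by conditional independence, and their tangent spaces are hard to compute. However, they do not depend on the names given to the states. We call $\M$ \textit{invariant under relabeling} if it is preserved by the group $S_{d_1}\times\dots\times S_{d_n}$ that permutes the states of each variable. This symmetry turns out to be enough.

\begin{lemma}\label{lem:slice}
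In Theorem \ref{thm:events}, suppose that $d_i\ge3$ and that $\M$ is preserved by all permutations of the states of $X_i$. Then each Horn event either lies in a single slice $\{x_i=a\}$ or does not depend on $x_i$.
\end{lemma}

\begin{proof}
Write $x=(x_i,y)$. For a function $v$ on $\X$, let $v_a=v(a,\cdot)$ be its slices. We will show that there is no Horn event $E$ with
\begin{equation}\label{eq:bad}
E_a\ne E_b\quad\text{and}\quad E_e\ne0\qquad\text{for three distinct states }a,b,e.
\end{equation}
This suffices. Indeed, if $E_a$ and $E_e$ are both nonzero, it gives $E_a=E_b=E_e$ for every third state $b$, and a third state exists.

Assume (\ref{eq:bad}), and let $\sigma$ exchange the states $a$ and $b$. Uniqueness of the critical point gives $\Phi\circ\sigma=\sigma\circ\Phi$. So $\sigma$ permutes the Horn events and preserves their exponents. Below, $k$ ranges over the states of $X_i$ other than $a$ and $b$.

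\textit{Step 1: merging two states.} Let $v^\flat$ be obtained from $v$ by replacing the slices $v_a,v_b$ with the single slice $v_*=v_a+v_b$. Write $E^\flat=m\otimes\rho_E$, where $m[t]$ is the irreducible factor that involves block $i$. Split $y=(y',y'')$ so that the slices of $m$ depend on $y'$ and $\rho_E$ depends on $y''$. Since $E_e=m_e\otimes\rho_E$ is a nonzero $0/1$ tensor, we can scale so that $m_e$ and $\rho_E$ are $0/1$ tensors. Then every $m_k$ takes values in $\{0,1\}$, and $m_*$ takes values in $\{0,1,2\}$. The value $1$ occurs in $m_*$ because $E_a\ne E_b$.

Let $\G$ be the set of Horn events $F$ with $F^\flat=m\otimes\rho_F$ for some tensor $\rho_F$. It contains $E$ and is preserved by $\sigma$. Each $\rho_F$ is a $0/1$ tensor, since $F_e=m_e\otimes\rho_F$. Let $W$ be the complex span of $\G$. For each $v\in W$ there is a function $\rho(y'')$ such that $v_k=m_k\rho$ for all $k$ and
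\begin{equation}\label{eq:W}
v_a=v_b=0\ \text{ if }m_*=0,\qquad v_a+v_b=\rho\ \text{ if }m_*=1,\qquad v_a=v_b=\rho\ \text{ if }m_*=2.
\end{equation}
Indeed, these conditions are linear, and they hold for each $F\in\G$.

\textit{Step 2: a double pole.} Give the blocks $t_j$ with $j\ne i$ generic positive values $w$, and let $w_y>0$ be the corresponding product weight of $y$. For a Horn event $F$, the linear forms $F^\flat[\,\cdot\,,w]$ and $m[\,\cdot\,,w]$ are proportional only if $F\in\G$. To see this, note that proportionality for generic $w$ gives the polynomial identity $F^\flat[t]\,m_e[t]=m[t]\,F_e[t]$, and $m[t]$ is irreducible and does not divide $m_e[t]$. Since $m_e[w]>0$, we can choose $z\in\RR^{d_i}$ generic subject to
\begin{equation}\label{eq:z}
z_a=z_b=1,\qquad m_*[w]+\sum_kz_k\,m_k[w]=0.
\end{equation}
Then $F[z,w]=0$ exactly when $F\in\G$. For generic $s\in\CC^{d_i}$ and $\varepsilon\to0$ we get
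\[
K[z+\varepsilon s,w]=\varepsilon^{-1}N(s)+O(1),\qquad N(s)=\sum_{F\in\G}c_F\frac{FF^\top}{F[s,w]}.
\]
Put $D=D[z,w]$. The coefficient of $\varepsilon^{-2}$ in (\ref{eq:KDKt}) gives
\begin{equation}\label{eq:NDN}
N(s)\,D\,N(s)=0.
\end{equation}

\textit{Step 3: a definite form.} For $v\in W$, we use $m_k^2=m_k$, then (\ref{eq:z}), and then (\ref{eq:W}) to compute
\begin{align*}
v^\top D\,\sigma\bar v&=\sum_yw_y\Big(2\,\mathrm{Re}(v_a\bar v_b)+\sum_kz_km_k|\rho|^2\Big)\\
&=\sum_yw_y\Big(2\,\mathrm{Re}(v_a\bar v_b)-m_*|\rho|^2\Big)
=-\sum_{y\,:\,m_*(y')=1}w_y\big(|v_a|^2+|v_b|^2\big).
\end{align*}
The second equality also uses $w_y=w_{y'}w_{y''}$. If the last sum is zero, then $\rho=0$, because $m_*$ takes the value $1$. In that case $v=0$. So this Hermitian form is negative definite on $W$.

\textit{Step 4: conjugation.} Take $s$ generic subject to $s_b=\bar s_a$ and all $s_k\in\RR$. Then $\sigma N(s)\sigma=N(\sigma s)=\overline{N(s)}$. For $\xi\in\CC^\X$, the vector $v=N(s)\xi$ lies in $W$ and satisfies $\sigma\bar v=N(s)\sigma\bar\xi$. Since $N(s)$ is symmetric, (\ref{eq:NDN}) gives $v^\top D\sigma\bar v=0$. By Step 3, $v=0$, so $N(s)=0$. The pairs $(s,w)$ considered are Zariski dense. Therefore $\sum_{F\in\G}c_FFF^\top/F[t]$ vanishes identically, which contradicts Lemma \ref{lem:indep}.
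\end{proof}

\begin{theorem}\label{thm:sym}
Suppose that at most one variable is binary. Let $\M$ be any model that contains the independence model and is invariant under relabeling. Then $\M$ has ML degree one if and only if it has the same Zariski closure as a Bayesian network $\M_G$. If in addition $\M$ is cut out in $\Delta$ by polynomial equations, then $\M=\M_G$.
\end{theorem}

\begin{proof}
Suppose that the ML degree is one. Apply Lemma \ref{lem:slice} to each variable with at least three states. It shows that every Horn event is the product of a cylinder in those variables and a nonempty set of states of the binary variable, if there is one. Such a set is a single state or both states, so every Horn event is a cylinder. The relabeling group acts transitively on the cylinders on $A$ and preserves exponents. Hence $\Phi(u)_x=\prod_Au(x_A)^{c_A}$, and Corollary \ref{cor:cyl} applies. The converse holds because the ML degree depends only on $V$.
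\end{proof}

\begin{cor}
Consider a directed or undirected graphical model in which some variables are hidden, with any finite numbers of states. Suppose that at most one observed variable is binary. Then the model of the observed variables has ML degree one if and only if its Zariski closure is that of a Bayesian network on the observed variables alone.
\end{cor}

\begin{proof}
Such a model contains the independence model and is invariant under relabeling.
\end{proof}

\begin{example}\label{ex:parity}
The bound on the number of binary variables is sharp. Let $n=3$ and $d_1=d_2=2$, and let $\M$ consist of the distributions $p(x_1,x_2)\,p(x_3\mid x_1+x_2\bmod 2)$. This model contains the independence model and is invariant under relabeling. Its MLE is the same expression evaluated at $u$, so the ML degree is one. But $\{x_1=x_2,\ x_3=1\}$ is a Horn event and is not a cylinder, so $V$ is not the closure of a Bayesian network.
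\end{example}

\textbf{Some open questions.} We have not classified the invariant models of ML degree one when two or more variables are binary. Are all of their Horn events defined by parity conditions on the binary variables and fixed states of the others? Without symmetry, context-specific staged trees \cite{DMS} supply many more examples, and Theorem \ref{thm:events} reduces the classification to a question about weighted set systems. We also do not know which conditional independence models have cells equal to their log-normal polytopes. The next section answers this for one family.

\section{Marginal independence models}\label{sec:marginal}

Let $\Gamma$ be a simplicial complex with vertex set $[n]$. The model $\M_\Gamma$ consists of all $p\in\Delta$ under which the variables in each face of $\Gamma$ are mutually independent \cite{BPS}. It is a conditional independence model. Each of its points is uniquely the sum of a product distribution and a tensor whose marginals on all faces vanish. So $\M_\Gamma$ is a manifold, and its tangent space at a product distribution is (\ref{eq:tangent}), where $\Sc$ consists of the singletons and the nonfaces.

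The complex is \textit{decomposable} if its facets can be ordered so that each one meets the union of the earlier ones inside a single earlier facet. We use two classical facts. If $\Gamma$ is decomposable, then nonnegative measures on its faces that are compatible under marginalization are the marginals of one nonnegative measure on $\X$ \cite{Vo}. If $\Gamma$ is not decomposable, then some induced subcomplex is the boundary of a simplex on at least three vertices, or a cycle of length at least four \cite{BFMY}.

Uniqueness of the MLE in marginal models was studied by Bergsma \cite{Be}. The first half of the next proof adapts the use of geometric means in Csisz\'ar and Mat\'u\v{s}'s theory of log-convex sets \cite{CM}. As in \cite{AH}, we ignore the boundary of the simplex when comparing cells with polytopes.

\begin{theorem}\label{thm:marginal}
All logarithmic Voronoi cells of $\M_\Gamma$ equal their log-normal polytopes if and only if $\Gamma$ is decomposable.
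\end{theorem}

\begin{proof}
Let $\Gamma$ be decomposable, let $p$ be a critical point of $\ell_u$ with $u\in\Delta$, and let $q\in\M_\Gamma$. For $0<\tau<1$ put $g=p^{1-\tau}q^\tau$, entrywise. Let $r_i$ be the probability vector proportional to $p(x_i)^{1-\tau}q(x_i)^\tau$. For each face $F$, H\"older's inequality gives
\[
g(x_F)\le p(x_F)^{1-\tau}q(x_F)^\tau\le\prod_{i\in F}r_i(x_i).
\]
The differences $\prod_{i\in F}r_i(x_i)-g(x_F)$ are nonnegative and compatible. So they are the marginals of a measure $\delta\ge0$, whose total mass is $1-\sum_xg_x=O(\tau)$. Then $r=g+\delta$ lies in $\M_\Gamma$, and $r=p+O(\tau)$. Since $p$ is critical,
\[
\tau\big(\ell_u(q)-\ell_u(p)\big)=\ell_u(g)-\ell_u(p)\le\ell_u(r)-\ell_u(p)=O(\tau^2).
\]
Letting $\tau\to0$ shows that $u\in\log\mathrm{Vor}(p)$.

Now suppose that $\Gamma$ is not decomposable, with an induced subcomplex as above on the vertices $1,\dots,k$. Choose functions $\chi_i(x_i)\in\{\pm1\}$ and a product distribution $p$ under which each has mean zero. Put $\chi_S=\prod_{i\in S}\chi_i$. We will find functions
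\[
f=1+\sum_{F\in\Gamma,\ |F|\ge2}f_F\chi_F\ \ge0,\qquad v=\sum_iv_i\chi_i+\sum_{S\notin\Gamma}v_S\chi_S
\]
with $fv=0$ and $Q:=\sum_{\{i,j\}\in\Gamma}f_{ij}v_iv_j>0$, where the sum is over edges. Given these, $u=p\cdot f$ lies in the log-normal polytope at $p$, because $f$ is orthogonal to $U_S$ for all $S\in\Sc$. The curve
\[
q_\varepsilon=p\cdot\Big(\prod_i(1+\varepsilon v_i\chi_i)+\varepsilon\sum_{S\notin\Gamma}v_S\chi_S\Big)
\]
lies in $\M_\Gamma$ for small $\varepsilon$, and
\[
\ell_u(q_\varepsilon)-\ell_u(p)=\varepsilon^2\big(Q-\tfrac12\E_p[fv^2]\big)+O(\varepsilon^3)=\varepsilon^2Q+O(\varepsilon^3).
\]
So some $q_\varepsilon$ has larger likelihood than $p$. This persists for the positive data $(1-\eta)u+\eta p$ with small $\eta>0$, which therefore lie in the polytope but not in the cell.

For the boundary of a simplex, take
\[
f=(1+\chi_1\chi_2)(1+\chi_1\chi_3\cdots\chi_k),\qquad v=\chi_1+\chi_2-2\chi_{[k]}.
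\]
On the support of $f$ we have $\chi_1=\chi_2=\chi_{[k]}$. So $fv=0$, and $Q=1$.

For the cycle $1,2,\dots,k$, take
\[
f=1-\frac{\chi_1\chi_2+\dots+\chi_{k-1}\chi_k-\chi_k\chi_1}{k-2}.
\]
The $k$ terms in the numerator have product $-1$, so $f\ge0$. Also, $f$ vanishes at the sign vectors $\pm\xi_j$ for $1\le j\le k$, where $\xi_j$ has $j$ entries $+1$ followed by $k-j$ entries $-1$. The $\xi_j$ form a basis of $\RR^k$. Hence there is an odd function $v$ of $(\chi_1,\dots,\chi_k)$, supported on these vectors, whose linear part is $\chi_1-\chi_2$. Its remaining terms have degree at least three, so they are indexed by nonfaces. Thus $fv=0$ and $Q=1/(k-2)$.
\end{proof}

\end{document}
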